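# Exact convergence exponents and chaotic size dependence for ground states of a pinned elastic medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ground states of the discrete Gaussian elastic medium on a random substrate are compared in nested samples with free boundaries. In two and three dimensions they are proved to converge, up to a global shift. Enlarging a sample from size $L$ to size at least $L^{1+\delta}$ changes a central window of size $w$ with probability $(w/L)^{2-\beta}L^{o(1)}$, where $\beta$ is the growth exponent of loop-erased random walk. The upper bound holds for every enlargement. The exponent $2-\beta$ is exactly $3/4$ in two dimensions and about $0.376$ in three. In five or more dimensions there is no convergence: a large window changes with probability close to one.

---

A ground state of an infinite disordered system is usually sought as a limit of ground states of growing samples. In the droplet picture [1], such a sequence should settle down in every fixed window, up to global symmetries. If many states compete, it may instead keep changing, which Newman and Stein called chaotic size dependence [2].

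Middleton [3] tested these alternatives numerically in four models; Palassini and Young [4] studied the planar spin glass. Middleton's data indicated convergence, with the probability of a change in a window behaving as $(w/L)^\kappa$. For elastic media they were consistent with $\kappa=0.75$ in $d=2$ and $\kappa=0.40(5)$ in $d=3$, values inferred from measured domain wall dimensions [3,5]. Uniqueness and decay of correlations have since been proved for monomer-dimer ground states [6], and uniqueness for real-valued gradient fields with convex interactions [7]. I know of no earlier proof of convergence in nested free samples for a periodically pinned medium, or of the value of $\kappa$.

This Letter proves the convergence, determines $\kappa$, and shows that convergence fails in high dimensions. The model is the standard disordered-substrate form of the elastic medium [8], which is the strong pinning limit of a charge density wave. It is expected to share the exponents of the lattice models E2 and E3 of Ref. [3], but that universality is not proved here.

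A network $G$ is a finite connected graph with vertex set $V$ and conductances $c_{xy}>0$. The vertices carry independent phases $\eta_x$, uniform in $[0,1)$. A configuration is $\phi=\eta+h$ with $h\in\mathbb Z^V$, and its energy is

$$H(\phi)=\tfrac12\sum_{\langle xy\rangle}c_{xy}(\phi_x-\phi_y)^2 .$$

The ground state is almost surely unique up to adding an integer constant. The free cube is $\Lambda_L=\{-L,\dots,L\}^d$ with unit conductances, and $\partial\Lambda_L$ is its outermost layer. The wired cube has one more vertex, formed by merging all outside sites.

All samples are cut from one realization of $\eta$ on $\mathbb Z^d$. Let $P(L',L,w)$ be the probability that the ground states of the free cubes $\Lambda_L$ and $\Lambda_{L'}$ have different gradients on some edge of $\Lambda_w$. Let $\beta$ be the growth exponent of loop-erased random walk, and put $\kappa=2-\beta$. In $d=2$, $\beta=5/4$ [9]. In $d=3$, $1<\beta\le5/3$ [10], and simulations give $\beta\approx1.624$ [11].

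**Theorem 1.** *Let $d=2$ or $3$, let $\epsilon,\delta>0$, and let $1\le w\le L<L'$.*

*(a) $P(L',L,w)\le C_\epsilon L^{\epsilon}(w/L)^\kappa$. Also $P(L',L,w)\le C_wL^{-\kappa}\log^3(2L)$.*

*(b) If $L\ge L_0(\epsilon,\delta)$ and $L'\ge L^{1+\delta}$, then $P(L',L,w)\ge L^{-\epsilon}(w/L)^\kappa$.*

Thus the gradients converge in probability, and almost surely along $L=2^j$. Summing over doublings and using (b) gives $\limsup_{L}\log P(2L,L,w)/\log L=-\kappa$ for fixed $w$.

**Theorem 2.** *Let $d\ge5$. For every $L\ge w\ge1$,*

$$\liminf_{L'\to\infty}P(L',L,w)\ge1-C_d\,w^{-(d-4)/3}.$$

*In particular, no subsequence of the free ground states has gradients that converge in probability.*

The proofs rest on exact relations between ground states and spanning trees. Write $(\Delta\phi)_x=\sum_yc_{xy}(\phi_x-\phi_y)$, and $F(A)=\sum_{x\in A}F_x$ for a vector $F$. Let $T$ be a random spanning tree, weighted by the product of its conductances, and let $\tau(G)$ be the total weight. A vertex set stands for its induced network, with $\tau=0$ if that is disconnected.

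Fix a root $o$. For nonempty $A\not\ni o$, let $\partial A$ be the edges leaving $A$, and put

$$\omega(A)=\tau(A)\tau(A^c)/\tau(G).$$

Let $A_f$ be the set cut off from $o$ by deleting the edge $f$ from $T$; it is empty if $f\notin T$. If $c_f=1$ and $\Phi(\emptyset)=0$, then

$$\sum_{A:\,f\in\partial A}\omega(A)\Phi(A)=\mathbb E\,\Phi(A_f),\qquad \sum_A\omega(A)F(A)^2=\langle F,\Delta^{-1}F\rangle. \tag{1}$$

Here $\Delta^{-1}$ is the Green function vanishing at $o$, and the second identity is the matrix-tree theorem.

The elastic forces $\rho=\Delta\phi$ of a ground state lie in the symmetric convex polytope

$$Z(G)=\{\rho:\ \rho(V)=0,\ \ H(k)+\langle\rho,k\rangle\ge0\text{ for all }k\in\mathbb Z^V\}.$$

This is the Voronoi cell of the lattice of integer cuts, whose geometry is classical [12]. Volumes are measured by omitting one coordinate. For $B\subset V$ and $\sigma_B\in Z(B)$, put $e_B(k)=H_B(k)+\langle\sigma_B,k\rangle$, which is nonnegative for integer $k$.

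**Lemma 1.** *The vector $\rho$ is uniform on $Z(G)$, which has volume $\tau(G)$. The boundary of $Z(G)$ is the union, over $A$ with $\omega(A)>0$, of the facets*

$$Z_A^\pm=\{\pm\tfrac12\Delta1_A+\sigma_A+\sigma_{A^c}:\ \sigma_A\in Z(A),\ \sigma_{A^c}\in Z(A^c)\}.$$

*Proof.* The differences $\eta_x-\eta_o$ are uniform on a torus. Minimizing $H$ selects their representative in a fundamental domain, and $\Delta$ maps that domain onto $Z(G)$ with determinant $\tau(G)$.

For $\rho\in Z_A^\pm$, writing boundary edges with $x\in A$,

$$H(k)+\langle\rho,k\rangle=e_A(k)+e_{A^c}(k)+\tfrac12\sum_{xy\in\partial A}c_{xy}\big[(k_x-k_y)^2\pm(k_x-k_y)\big]. \tag{2}$$

Every term is nonnegative, and all vanish for $k=\mp1_A$. Thus $Z_A^\pm$ lies in $Z(G)$, on the supporting hyperplane $\rho(A)=\pm c(\partial A)/2$.

With $n=|V|-1$, the cones from the origin over these sets have total volume $n^{-1}\sum_Ac(\partial A)\tau(A)\tau(A^c)$. This equals $\tau(G)$, since each tree is counted once for each of its $n$ edges. The cones therefore fill $Z(G)$. ∎

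The next lemma identifies the avalanches caused by turning one phase. Its parametrization by level sets is of the kind used in total variation minimization [13].

**Lemma 2.** *There are random variables $U_x\in(-\frac12,\frac12)$, $x\ne o$, with the following properties. Their level sets are distributed as the components of $T\setminus o$. Given these sets, the values on them are independent and uniform. Raising $\eta_o$ by $t\in[0,1]$ with $h_o$ fixed raises $h$ by $1_{\{U<t-1/2\}}$. Finally, $\rho_o=-\sum_xc_{xo}U_x$.*

*Proof.* Choose a partition of $V\setminus o$ into connected blocks $B$, distinct values $U_B\in(-\frac12,\frac12)$, and points $\sigma_B\in Z(B)$. Put $m_x=c_{xo}$ and, for $x\in B$,

$$\rho_x=m_xU_B+\sigma_B(x)+\tfrac12\sum_{y\notin B\cup\{o\}}c_{xy}\operatorname{sgn}(U_x-U_y).$$

After $\eta_o$ is raised by $t$, an excitation $k$ with $k_o=0$ costs

$$\sum_Be_B(k)+\tfrac12\sum_{xy}c_{xy}\big[(k_x-k_y)^2+\operatorname{sgn}(U_x-U_y)(k_x-k_y)\big]+\sum_xm_x\big[\tfrac12k_x^2+(U_x-t)k_x\big].$$

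The middle sum runs over edges between different blocks. The choice $k=1_{\{U<t-1/2\}}$ minimizes every term. Taking $t=0$ shows that $\rho\in Z(G)$.

For almost every $\rho$ the minimizer is unique at all rational $t$, so $\rho$ determines $U$. Hence different partitions and orderings of the $U_B$ have images that are disjoint up to null sets. On each ordering the parametrization is affine, with Jacobian $\prod_Bm(B)$.

A partition thus accounts for volume $\prod_Bm(B)\tau(B)$, which is the weight of the trees that induce it. These volumes sum to $\tau(G)$, so the images fill $Z(G)$, and Lemma 1 gives the stated law. Summing the formula for $\rho_x$ gives $\rho_o$. ∎

Lemma 2 yields a bound on roughness, for which no optimality is claimed. Write $\operatorname{osc}\phi=\max\phi-\min\phi$.

**Lemma 3.** *In a free cube $\Lambda_L$ of any dimension, $\operatorname{Var}\langle g,\rho\rangle\le2d^2\sum_xg_x^2$ for every $g$. In a free or wired cube with $d=2,3$ and $L\ge2$,*

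$$\mathbb P(\operatorname{osc}\phi>t\log L)\le CL^de^{-ct}.$$

*Proof.* Start with a free cube, and apply Lemma 2 with $o=x$. Averaging over $t$ shows that $\phi_z-\phi_x$ exceeds its average over $\eta_x$ by exactly $U_z$. Since $\rho_x=-\sum_{y\sim x}U_y$, the average of $\rho_x$ over $\eta_x$ is zero. Therefore

$$\mathbb E[\rho_x(\phi_z-\phi_x)]=-\tfrac1{12}\sum_{y\sim x}\mathbb P(x\notin\text{the path in $T$ from $y$ to $z$}).$$

Condition on the tree path $\gamma$ from $x$ to $y$. By Wilson's algorithm [14], the probability that $x$ lies on the path from $y$ to $z$ is the harmonic extension to $z$ of $\delta_x|_\gamma$. Applying $\Delta$ in the variable $z$ gives

$$\operatorname{Cov}(\rho)=\tfrac1{12}\sum_\gamma p(\gamma)N_\gamma,\qquad p(\gamma)=\tau(G/\gamma)/\tau(G). \tag{3}$$

The sum is over oriented simple cycles, with each edge counted once as a cycle of length two. The matrix $N_\gamma$ is defined by $\langle g,N_\gamma g\rangle=\min\{2H(g'):g'=g\text{ on }\gamma\}$. It has nonpositive off-diagonal entries and zero row sums, so the same holds for $\operatorname{Cov}(\rho)$. Since $|\rho_x|\le d$, the first claim follows.

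To estimate (3), use the circulation formula [15]: chronological loop erasure of a long simple random walk on $G$ erases $\gamma$ at rate $p(\gamma)/2|E|$ per step, where $|E|$ is the number of edges. Round trips between two disjoint sets occur at a rate equal to their effective conductance divided by $2|E|$.

Let $Q_j$ be concentric cubes of radius $js$, intersected with $G$. Consider erasing a cycle that meets both $Q_1$ and $Q_3^c$. If its base point is in $Q_2$, this removes a round trip between $Q_2$ and $Q_3^c$. Otherwise it removes one between $Q_2^c$ and $Q_1$. Erasure never creates round trips, and both conductances are $O(s^{d-2})$. Such cycles therefore have total weight $\sum p(\gamma)\le Cs^{d-2}$.

Suppose now that $g$ is supported in a cube of radius $s$. Cycles missing that cube contribute nothing, and cycles of diameter above $6s$ contribute at most $Cs^{d-2}H(g)$. Cycles of diameter comparable to $r$ that meet a given cube of radius $r$ have total weight $O(r^{d-2})$. For each of them, a cutoff and the Poincaré inequality bound $\langle g,N_\gamma g\rangle$ by a constant times the energy of $g$ in a concentric cube of radius $Cr$. Summing over cubes and dyadic $r$ gives

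$$\operatorname{Var}\langle g,\rho\rangle\le CH(g)\sum_{r=2^j\le Cs}r^{d-2}. \tag{4}$$

Let $g_a$ be the mean-zero solution of $\Delta g_a=\delta_a-1/|V|$. Then $\langle g_a,\rho\rangle=\phi_a-\bar\phi$, where $\bar\phi$ is the spatial mean. Reflection and the standard torus estimates give $g_a(a)\le C\log L$ for $d=2$, and

$$|g_a(x)|\le C(1+|x-a|)^{2-d}\qquad(d\ge3). \tag{5}$$

In $d=2$, (4) gives $\operatorname{Var}(\phi_a-\bar\phi)\le C\log^2L$.

In $d=3$, truncate $g_a$ at the levels $\pm C2^{-j}$ and take successive differences. This writes $g_a$ as a sum of $O(\log L)$ pieces $g^j$. Each is a nondecreasing 1-Lipschitz function of $g_a$, of size $O(2^{-j})$, supported in a cube of radius $O(2^j)$. Hence $2H(g^j)\le\langle g^j,\Delta g_a\rangle\le C2^{-j}$. By (4), each piece contributes a bounded standard deviation, so the variance is again at most $C\log^2L$.

A linear functional of a uniform point in a symmetric convex body has exponential tails on the scale of its standard deviation [16]. A union bound now proves the claim for free cubes.

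For a wired cube, use the inequality

$$H(\phi\wedge\psi)+H(\phi\vee\psi)\le H(\phi)+H(\psi). \tag{6}$$

Take $\psi$ to be the free ground state of $\Lambda_{L+1}$, shifted by an integer to lie just above the wired boundary value. By (6) and uniqueness, the wired ground state satisfies $\phi\le\psi$. The bound from below is the same. ∎

From here until the proof of Theorem 2, $d=2$ or $3$. Three published results on spanning trees are needed. Let $\mathcal U$ be the uniform spanning tree of $\mathbb Z^d$.

(I) Run two independent simple random walks from the origin until they leave the ball of radius $n$. The probability that the first avoids the part of the loop erasure of the second after its last visit to the ball of radius $m$ is at most $C(m/n)^\kappa$. See Refs. [9,17] for $d=2$ and Ref. [18], Corollary 1.3, for $d=3$.

(II) For $r,\lambda\ge1$, the following hold outside an event of probability $Ce^{-c\lambda^a}$, with $a>0$ fixed. The infinite branch of $\mathcal U$ from $0$ leaves the ball of radius $r$ within $\lambda r^\beta$ steps. The intrinsic ball of radius $r^\beta/\lambda$ about $0$ lies in that ball. The intrinsic ball of radius $r^\beta$ has at least $r^d/\lambda$ vertices. See Ref. [19] for $d=2$ and Refs. [10,20] for $d=3$.

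(III) Merging all vertices outside a region stochastically decreases the tree on the edges that meet the region [14]. In particular, the tree of the wired cube $\Lambda_n$ can be coupled to lie inside $\mathcal U$. By Kirchhoff's formula and difference estimates for the Green function, the two then differ at a given edge of $\Lambda_{n/2}$ with probability $O(n^{-d})$.

Fix $\epsilon>0$. Call a tree *regular* if, for all $v\in\Lambda_{10L}$ and $1\le r\le10L$:

- (R1) $v$ is joined within $v+\Lambda_r$ to at least $r^dL^{-\epsilon}$ vertices;
- (R2) every path from $v$ of diameter at least $r$ has at least $r^\beta L^{-\epsilon}$ edges;
- (R3) every path has at most $r^\beta L^{\epsilon}$ edges in $v+\Lambda_r$.

Outside an event of probability smaller than any power of $L$, every tree that agrees with $\mathcal U$ in $\Lambda_{40L}$ is regular. Properties (R1) and (R2) follow from (II) by a union bound.

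For (R3), use (R1) with $\epsilon/3$. At most $CL^{\epsilon/3}$ components of $\mathcal U$ restricted to $v+\Lambda_{2r}$ meet $v+\Lambda_r$. A path meets each component in a single subpath. That subpath consists of initial pieces of the infinite branches from its two ends, so (II) bounds its length by $r^\beta L^{\epsilon/3}$.

**Lemma 4.** *Let $G$ contain $\Lambda_L$, with additional edges attached to that cube only at $\partial\Lambda_L$. Let $w\le L/8$. Then any $a,b\in\Lambda_{2w}$ fail to be joined by $T$ within $\Lambda_L$ with probability at most $C(w/L)^\kappa$. If connection within $\Lambda_L$ divides $\Lambda_w$ into $N$ classes, then $\mathbb E[N;N\ge2]$ is at most both $C_\epsilon L^\epsilon(w/L)^\kappa$ and $C_wL^{-\kappa}$.*

*Proof.* For the first claim, use (III) to wire the outside of the ball of radius $L/2$ about $a$. In Wilson's algorithm, the walk from $b$ must then avoid the loop-erased walk from $a$. In particular it avoids the part after the last visit to a ball of radius $Cw$ about $a$. The Harnack inequality moves its starting point to $a$ at a constant cost, and (I) applies. A union bound gives the estimate $C_wL^{-\kappa}$.

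Since $N1_{N\ge2}$ decreases when edges are added, it suffices for the remaining estimate to treat the wired cube $\Lambda_{L-1}$. Couple its tree to $\mathcal U$. The number $Y$ of discrepancies in $\Lambda_{2w}$ has mean $O((w/L)^d)$.

If $\mathcal U$ is regular, (R1) gives $N\le CL^\epsilon+Y$. If also $Y=0$ and $N\ge2$, at least $w^{2d}L^{-2\epsilon}$ pairs in $\Lambda_{2w}$ are not joined. Markov's inequality and the first claim give $\mathbb P(N\ge2)\le CL^{2\epsilon}(w/L)^\kappa$. The estimate follows after renaming $\epsilon$. ∎

The upper bound comes from deforming both samples into the same pinned sample and counting the avalanches that cross the window along the way.

*Proof of Theorem 1(a).* Assume $w\le L/8$, since otherwise the claim is trivial. Let $G$ be any free or wired cube that contains $\Lambda_L$ and lies in $\Lambda_{4L}$. Put $\Sigma=\partial\Lambda_L$. Form $G_m$ by joining each site of $\Sigma$, with conductance $m$, to a new root $o$ held at $\phi_o=0$. Let $\phi^m$ be a ground state of $G_m$.

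For sufficiently small $m>0$, $\phi^m$ is a ground state of $G$. At $m=L^{10}$, compare $\phi^m$ with the configuration in which every $\phi_x$ is the point of $\eta_x+\mathbb Z$ nearest zero. This shows that $\phi^m$ takes those nearest values on $\Sigma$, unless some phase on $\Sigma$ is within $CL^{d-10}$ of $1/2$. The exception has probability $O(L^{-5})$. Otherwise $\phi^m|_{\Lambda_L}$ is a pinned state that does not depend on $G$.

Let $\psi$ be the ground state of $G$, shifted so that $\min\psi\in[0,1)$. If $\phi^m>\psi$ somewhere on $\Sigma$, then by (6) the configuration $\phi^m\wedge\psi$ has strictly lower energy in $G_m$. This is impossible, and the same argument applies from below. By Lemma 3, with probability $1-O(L^{-5})$,

$$\max_\Sigma|\phi^m|\le M:=C\log^2L\qquad\text{for all }m>0. \tag{7}$$

Almost surely, no value of $m$ has three ground states. Indeed, three tied configurations cannot be collinear, by strict convexity. They therefore impose two independent affine conditions on $\eta$, and the union of these sets over one parameter has measure zero.

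By Lemma 1, a change in the window thus occurs at a tie between $\phi$ and $\phi+1_A$, where $A$ splits $\Lambda_w$. The midpoint $\chi=\phi+\frac121_A$ satisfies $\Delta_m\chi=\sigma_A+\sigma_{A^c}$, with the subscript $m$ referring to $G_m$. The map $(m,\sigma_A,\sigma_{A^c})\mapsto\chi$ has Jacobian

$$|\chi(A\cap\Sigma)|/\tau(G_m),$$

because $\partial_m\chi=-\Delta_m^{-1}(1_\Sigma\chi)$ and the variations of $\sigma_A+\sigma_{A^c}$ sum to zero on $A$. The pair $(A,\chi)$ determines $\eta$ modulo integers. By the area formula, the probability of such a tie together with (7) is at most

$$M\int_0^{L^{10}}\sum_{A\text{ splits }\Lambda_w}\omega_m(A)\,|A\cap\Sigma|\;dm. \tag{8}$$

By (1), the sum is at most $|\Sigma|$ times the number of edges in $\Lambda_w$. The range $m<L^{-10}$ therefore contributes $O(ML^{-5})$.

For larger $m$, observe that $m\,\omega_m(A)|A\cap\Sigma|$ is exactly the probability that $A$ is a component of $T\setminus o$. The sum in (8) is thus at most $m^{-1}\mathbb E[N;N\ge2]$. Integration gives $C\log^3L$ times either bound of Lemma 4.

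Applying this to two choices of $G$ proves (a) for $L'\le2L$. The general case follows by summing over successive doublings. ∎

The proof also shows that wired and off-center cubes have the same limit. The limit therefore commutes with translations. Write $P(\infty,L,w)$ for the probability of disagreement with it.

For the lower bound, it is not enough to count avalanches, since successive ones might cancel. The proof uses a perturbation that the small sample cannot detect, and shows that most of an avalanche wall survives. The perturbation is a form of statistical tilt symmetry [21].

*Proof of Theorem 1(b).* Let $L$ be large and even, and $w\le L/2$. Take $G$ to be the wired cube of radius $L^{10}$, with its outer vertex as root $o$. By (III), its tree is regular except with probability $O(L^{-9d})$. This error is negligible in all estimates below. Since the exponent in the definition of regularity is arbitrary, the resulting losses are written $L^{o(1)}$, uniformly in $w$.

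Let $u$ equal $1$ on $\Lambda_L$, vanish at $o$, and be harmonic elsewhere. On $V\setminus o$, the force $F=\Delta u$ is nonnegative and supported on $\partial\Lambda_L$. Its total is the capacity

$$\mathcal C=F(V\setminus o)=\langle F,\Delta^{-1}F\rangle=L^{d-2+o(1)}.$$

By (1), $Q(A)=\omega(A)F(A)^2/\mathcal C$ is a probability distribution.

Let $\mathcal E$ be the set of edges of $\Lambda_{L/2}$. Partition it into $O((L/w)^d)$ cells, each inside a window $x+\Lambda_w$ with $x\in\Lambda_{L/2}$. Fix a small $\epsilon>0$ and put $n_w=w^{d-\kappa}L^\epsilon$.

Retain the edges of $\partial A\cap\mathcal E$ in those cells that contain at most $n_w$ of them. Let $b(A)$ be the number retained. For $y\notin A$, let $\nu_A(y)$ count the retained edges at $y$, and put $\|\nu_A\|^2=\langle\nu_A,\Delta_{A^c}^{-1}\nu_A\rangle$. The first task is to show

$$\mathbb E_Q\,b(A)\ge L^{d-\kappa-o(1)},\qquad \mathbb E_Q\|\nu_A\|^2\le L^{d-\kappa+\beta+o(1)}. \tag{9}$$

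Let $\gamma_z$ be the tree path from $z$ to $o$, so that $z\in A_f$ exactly when $f\in\gamma_z$. Start a walk at $z\in\partial\Lambda_L$. With probability at least $c/\log L$, it stays within $L/10$ of the segment from $z$ to $-3z$ until leaving $\Lambda_{2L}$, and then reaches $o$ without returning to $\Lambda_{3L/2}$. Its loop erasure must then pass within $L/5$ of the origin. By (R2),

$$\sum_{f\in\mathcal E}\mathbb E\,F(A_f)=\sum_zF_z\,\mathbb E|\gamma_z\cap\mathcal E|\ge\mathcal C L^{\beta-o(1)}.$$

If $F(A_f)>0$, then $A_f$ meets $\partial\Lambda_L$. By (R1) with $r=L/4$, it then contains $L^{d-o(1)}$ sites of $\Lambda_{2L}$. By (R3),

$$\sum_{f\in\mathcal E}\mathbb P(F(A_f)>0)\le L^{-d+o(1)}\sum_{z\in\Lambda_{2L}}\mathbb E|\gamma_z\cap\mathcal E|+o(1)\le L^{\beta+o(1)}.$$

This is an averaged estimate of a kind studied in Ref. [22]. The Cauchy–Schwarz inequality and (1) now give

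$$\mathbb E_Q|\partial A\cap\mathcal E|\ge\mathcal CL^{\beta-o(1)}=L^{d-\kappa-o(1)}.$$

It remains to check that few edges are discarded. Expand

$$F(A_f)^2=\sum_{z,z'}F_zF_{z'}1_{\{f\in\gamma_z\cap\gamma_{z'}\}},$$

and condition on $K=\gamma_z\cup\gamma_{z'}$, which contains $f$. The rest of $T$ is the tree of $G/K$. An edge $f'$ belongs to $\partial A_f$ only if the tree path between its ends uses $f$. If $f'$ is at distance $s$ from $K$, Lemma 4 bounds this conditional probability by $C(1+s)^{-\kappa}$.

By (R2) and (R3), at most $(w/s)^\beta s^dL^{o(1)}$ edges in the cell of $f$ lie within distance $s$ of $K$, for $1\le s\le 4w$. Sum over dyadic $s$, using $d-\kappa\ge\beta$. The conditional mean number of edges of $\partial A_f$ in that cell is at most $w^{d-\kappa}L^{o(1)}$. By Markov's inequality, the discarded edges account for a fraction at most $L^{-\epsilon+o(1)}$ of $\mathbb E_Q|\partial A\cap\mathcal E|$. This proves the first estimate in (9).

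For the second, apply (1) inside $A^c$. It gives

$$\mathcal C\,\mathbb E_Q\|\nu_A\|^2\le\frac1{\tau(G)}\sum F(A)^2\,\#\{(f,f')\in\mathcal E^2:\ f\text{ and }f'\text{ join }A\text{ to }B\}.$$

The sum is over spanning forests with three components, of which $A$ and $B$ are the two not containing $o$. Adding $f$ gives a two-component forest in which the path $\zeta$ between the ends of $f'$ uses $f$. The two possible labelings together have weight $F(A)^2+F(B)^2\le F(A\cup B)^2$.

For fixed $\zeta$, (1) and Rayleigh monotonicity bound the sum of $F(A\cup B)^2$ over two-component forests containing $\zeta$ by $\tau(G/\zeta)\,\mathcal C$. Moreover $\tau(G/\zeta)/\tau(G)=\mathbb P(\zeta\subset T)$. If $\zeta_{f'}$ denotes the path in $T$ between the ends of $f'$, it follows that

$$\mathbb E_Q\|\nu_A\|^2\le\sum_{f'\in\mathcal E}\mathbb E|\zeta_{f'}\cap\mathcal E|\le L^{d+o(1)}\sum_{r=2^j\le L}r^{-\kappa}r^\beta.$$

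The last step uses Lemma 4 for the range of the path and (R3) for its length. Since $\beta>\kappa$, this completes the proof of (9).

Now let $h(s)$, with $h_o=0$, be the ground state for the phases $\eta-su$. Equivalently, it minimizes $H(\eta+h)-s\langle F,h\rangle$. The forces $\Delta(\eta-su+h(s))$ are uniform on $Z(G)$ at each $s$, and move with velocity $-F$ between jumps. Triple ties again have probability zero.

The flux through $Z_A^-$ shows that jumps $h\to h+1_A$ occur at rate $\omega(A)F(A)$. Under this rate measure, given $A$, the vector $\sigma_{A^c}$ is uniform on $Z(A^c)$. In particular $h(s)$ is nondecreasing.

Put $t=L^{-5\epsilon}$ and $a=L^{-\beta-3\epsilon}$, and define

$$k=h(t)-h(0),\qquad X=\langle F,k\rangle,\qquad M'=\max k.$$

Lemma 3, applied at the two endpoints, shows that $M'\le L^{o(1)}$ up to errors smaller than any power of $L$, also in moments. Stationarity gives $\mathbb EX=t\mathcal C$. Since $X\le\mathcal CM'$,

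$$\mathbb EX^2\le t\,\mathcal C^2L^{o(1)}. \tag{10}$$

Consider a jump $A$ at time $s\in[0,t]$. Write $k=k^-+1_A+k^+$, where $k^-\ge0$ and $k^+\ge0$ are the earlier and later motions. By optimality of $h(0)$ and $h(t)$, the excitations $-k^-$ and $k^+$ cost at most $tX$ at time $s$, relative to the states just before and just after the jump. Equation (2) then gives $e_{A^c}(\pm k^\pm)\le tX$. Hence

$$a\langle\nu_A,k^\pm\rangle\le tX+W_\pm,\qquad W_\pm=\max_{j\in\mathbb Z^{A^c},\,j_o=0}\big[\pm a\langle\nu_A,j\rangle-e_{A^c}(j)\big].$$

The mean of $W_\pm$ can be computed exactly. Write $\sigma_{A^c}=\Delta_{A^c}\phi$ with $\phi_o=0$, and let $v=\pm a\Delta_{A^c}^{-1}\nu_A$. Completing the square in the network $A^c$ gives

$$W_\pm=H(\phi)-\min_jH(\phi-v+j)+H(v)\mp a\langle\nu_A,\phi\rangle.$$

The first two terms have equal means, because shifted phases are still uniform. The last has mean zero by symmetry. Thus $\mathbb E[W_\pm\mid A]=\frac12a^2\|\nu_A\|^2$.

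Let $\mathcal N$ count the cells in which $\nabla k$ is not identically zero. On a retained edge $xy$ with $x\in A$, we have $k_x-k_y\ge1-k_y^--k_y^+$. Summing over retained edges gives

$$n_wM'\mathcal N\ge b(A)-(2tX+W_++W_-)/a.$$

Multiply by $F(A)$, sum over all jumps, and take expectations. Since the jumps satisfy $\sum F(A)=X$,

$$n_w\,\mathbb E[M'X\mathcal N]\ge t\,\mathcal C\big(\mathbb E_Qb-a\,\mathbb E_Q\|\nu_A\|^2\big)-\frac{2t}{a}\mathbb EX^2.$$

By (9), (10) and the choices of $a$ and $t$, the right side is at least $t\,\mathcal CL^{d-\kappa-o(1)}$. The left side is at most $n_w\mathcal CL^{o(1)}\mathbb E\mathcal N$, up to a negligible error. Consequently

$$\mathbb E\mathcal N\ge(L/w)^{d-\kappa}L^{-7\epsilon}.$$

Finally, $u$ is constant on $\Lambda_L$. The free cube $x+\Lambda_{L/2}$ therefore has the same ground state heights for $\eta$ and $\eta-tu$. If the cell at $x$ changes, at least one of $h(0)$ and $h(t)$ disagrees there with this free ground state.

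By the proof of (a), the wired ground state differs from the infinite-volume limit in that window with probability at most $(w/L^{10})^\kappa L^{o(1)}$. Dividing $\mathbb E\mathcal N$ by the number of cells yields

$$P(\infty,L/2,w)\ge(w/L)^\kappa L^{-8\epsilon}.$$

Rename $L/2$ as $L$, and use $P(L',L,w)\ge P(\infty,L,w)-P(\infty,L',w)$. For $L'\ge L^{1+\delta}$ and $\epsilon$ small compared with $\delta$, part (a) makes the last term negligible. ∎

In high dimensions the medium is flat. A window then records the mean phase of the whole sample, and that phase is decided by distant disorder.

*Proof of Theorem 2.* Let $s$ and $s_w$ be the means of the ground state of $\Lambda_{L'}$ over $\Lambda_{L'}$ and over $\Lambda_w$. Then $s_w-s=\langle g,\rho\rangle$, where $g$ is the average of $g_a$ over $a\in\Lambda_w$. By (5), $|g(x)|\le C(w+|x|)^{2-d}$. Lemma 3 gives

$$\mathbb E(s_w-s)^2\le Cw^{4-d}, \tag{11}$$

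uniformly in $L'$.

Fix a site $x$. As $L'\to\infty$, the tree of $\Lambda_{L'}$ converges locally to the uniform spanning forest, whose components each have one end [14]. The probability that $x$ lies on the tree path between two uniformly chosen sites therefore tends to zero. Equivalently, one component of $T\setminus x$ contains a fraction $1-o(1)$ of the sites, in probability. By Lemma 2, resampling $\eta_x$ changes $s$ by $o(1)$ modulo integers.

Resample the finitely many phases in $\Lambda_L$ one at a time. The resulting mean $s'$ satisfies $s'-s\to0$ in probability in $\mathbb R/\mathbb Z$. It is independent of the original phases in $\Lambda_L$. It is also uniform modulo one, since a common rotation of all phases preserves their law.

If the two samples agree in the window, then $s_w$ modulo one equals the window mean of the smaller sample, which depends only on the phases in $\Lambda_L$. By (11), for every $\theta>0$,

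$$\limsup_{L'\to\infty}\,[1-P(L',L,w)]\le Cw^{4-d}\theta^{-2}+2\theta.$$

Take $\theta=w^{-(d-4)/3}$. ∎

In summary, free ground states of this elastic medium converge in two and three dimensions, and the window law proposed in Ref. [3] holds at the level of exponents with $\kappa=2-\beta$. The values $3/4$ and approximately $0.376$ agree with the numerical values $0.75$ and $0.40(5)$. For $d\ge5$ the same model has chaotic size dependence. Connections of *driven* charge density waves with sandpiles and loop-erased walks were found earlier [23]; the relations used here concern exact ground states.

The results do not cover $d=4$, the spin glass, or the dimer models of Ref. [3]. They also do not decide whether the factor $L^{o(1)}$ can be replaced by a constant, or whether the lower bound holds for every single doubling of the sample.
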